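\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Simple Lyapunov spectrum for Hilbert geodesic flows]{A short proof that Hilbert geodesic flows have simple Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foulon, Hubert and Matheus proved that the geodesic flow of a closed, strictly convex, non-hyperbolic projective manifold has simple Lyapunov spectrum for every equilibrium state of a H\"older potential. We give a short proof that invokes no simplicity criterion. An entropy count shows that, on each Oseledets space, the Schur complements of all holonomy matrices preserve one probability measure on lines. If the space has dimension at least two, this gives a polynomial equation on the holonomy group, contradicting Zariski density.
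\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^{n+1}$, $n\ge2$. Let $\Omega\subset\PP(V)$ be a strictly convex open set, bounded in an affine chart, and let $\Gamma$ be a torsion-free discrete group of projective transformations acting cocompactly on $\Omega$. Put $\tX=(T\Omega\setminus 0)/\R_{>0}$ and $X=\Gamma\backslash\tX$. We write $\varphi_t$ for the geodesic flow of the Hilbert metric on either space. \emph{Throughout, $\Omega$ is not an ellipsoid.}

\begin{theorem}[Foulon--Hubert--Matheus \cite{FHM}]\label{main}
Let $\mu$ be the equilibrium state of a H\"older continuous potential on $X$. Then the $2n-1$ Lyapunov exponents of $d\varphi_t$ with respect to $\mu$ are pairwise distinct.
\end{theorem}

\subsection*{Previous proofs}
The proof in \cite{FHM} first compares $d\varphi_t$ with the flat bundle defined by $\Gamma$. This uses Foulon's parallel transport, Crampon's computation of exponents on closed orbits, and Kalinin's periodic approximation theorem \cite{Ka}. It then codes the flow by a subshift of finite type and applies the simplicity criterion of Bonatti and Viana \cite{BV}. The hypotheses of that criterion are checked with theorems of Gol'dsheid--Margulis \cite{GM} and Abels--Margulis--Soifer \cite{AMS}.

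For the flat bundle, the other approach we know is that of Bader and Furman \cite{BF}. They prove simplicity for Zariski dense representations into semisimple groups over a large class of systems, including Gibbs measures in negative curvature. They avoid coding by developing a boundary theory, based on relative metric ergodicity and algebraic representations of ergodic actions. Both criteria extend the theorems of \cite{GR,GM} on independent random matrices.

\subsection*{What is new}
The contribution of this note is the proof. It uses none of the results just listed, and it needs neither proximal elements nor exterior powers. Apart from textbook ergodic theory, its only inputs are the background facts (A), (B), (C) of Section~\ref{background}, all of which are also used in \cite{FHM}. There are two simplifications.
\begin{enumerate}
\item The passage to the flat bundle is made by differentiating the endpoint maps.
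\item A multiple exponent is excluded directly, by working inside its Oseledets space and writing down a nonzero polynomial that vanishes on $\Gamma$.
\end{enumerate}

The second step uses two classical lemmas, both proved here in full. Lemma~\ref{entropy} is a form of Ledrappier's invariance principle \cite{Le}; we prove it by counting cubes, as in Ruelle's inequality \cite{Ru}. Lemma~\ref{furst} is Furstenberg's \cite{Fu}. The idea of using the invariance principle in both time directions comes from \cite{BGV,AV}, where it serves to separate the two extreme exponents. For independent matrices, Lessa \cite{Les} has used entropy to bound individual gaps from below.

\section{Background}\label{background}

We regard $\Gamma$ as a subgroup of $\GL(V)$, by choosing the lifts of determinant $\pm1$ that preserve a convex cone over $\Omega$. We fix a Riemannian metric on $X$ and lift it to $\tX$. For $z\in\tX$, let $z^-,z^+\in\partial\Omega$ be the backward and forward endpoints of its geodesic. An oriented geodesic is an element $(a,b)$ of the set $\partial^2\Omega$ of pairs of distinct boundary points. Thus $\tX\cong\partial^2\Omega\times\R$, and the lift of $\mu$ is $\hat\mu\otimes dt$ for a $\Gamma$-invariant Radon measure $\hat\mu$ on $\partial^2\Omega$.

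\begin{itemize}
\item[(A)] (Benoist \cite{B04}.) The boundary $\partial\Omega$ is $C^1$, and $\varphi_t$ is a transitive Anosov flow, with splitting $TX=E^s\oplus E^0\oplus E^u$. The weak stable and weak unstable leaves in $\tX$ are the fibres of $z\mapsto z^+$ and $z\mapsto z^-$. In particular, two geodesics with the same forward (or backward) endpoint, suitably parametrized, approach each other exponentially fast.

\item[(B)] (Benoist \cite{B00,B04}.) The group $\Gamma$ is Zariski dense: no nonzero homogeneous polynomial on $\End(V)$ vanishes on $\Gamma$.

\item[(C)] (Bowen--Ruelle \cite{BR}, Haydn \cite{Ha}; see also \cite{Cl}.) The measure $\mu$ is ergodic and has full support. It has product structure: as a measure on $\partial\Omega\times\partial\Omega$, $\hat\mu$ is equivalent to a product $\nu^-\otimes\nu^+$ of $\Gamma$-quasi-invariant measures.\footnote{The product structure is often stated locally: $\partial^2\Omega$ is covered by open boxes $U^-\times U^+$ on which $\hat\mu$ is equivalent to a product. The global form follows. By full support, two overlapping boxes define the same measure class on the intersection of their first factors. Since $\partial\Omega\setminus\{a\}$ is connected, any two boxes whose first factors contain $a$ define the same class near $a$. These classes glue to give $\nu^-$, and likewise $\nu^+$. They are $\Gamma$-invariant because $\hat\mu$ is. Finally the diagonal is null for $\nu^-\otimes\nu^+$. Otherwise the two measures have a common atom $a$, and $(a,\gamma a)$ is an atom of $\hat\mu$ whenever $\gamma a\neq a$. But an ergodic probability measure of full support on $X$ gives no mass to a single orbit.}
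\end{itemize}

Since $\Gamma$ is countable, (C) has the following consequence, which is our only use of the product structure:
\begin{equation}\label{star}
\text{if $\G\subset\partial^2\Omega$ is $\hat\mu$-conull, there is $(a,b)$ such that $(\gamma a,b)\in\G$ for all $\gamma\in\Gamma$.}
\end{equation}

\section{Reduction to the flat bundle}

The \emph{flat bundle} is the vector bundle $\Gamma\backslash(\tX\times V)$ over $X$, with the flow $(z,v)\mapsto(\varphi_tz,v)$. Choose a continuous Euclidean metric on it, that is, norms $|\cdot|_z$ on $V$ with $|\gamma v|_{\gamma z}=|v|_z$. Its Lyapunov exponents are the exponential growth rates of $|v|_{\varphi_tz}$.

\begin{theorem}\label{flat}
The $n+1$ Lyapunov exponents of the flat bundle with respect to $\mu$ are pairwise distinct.
\end{theorem}

\begin{proof}[Theorem~\ref{flat} implies Theorem~\ref{main}]
For $z\in\tX$, let $L^\pm\subset V$ be the line representing $z^\pm$, let $\Pi^\pm\subset V$ be the hyperplane tangent to $\partial\Omega$ at $z^\pm$, and put $K=\Pi^-\cap\Pi^+$. Strict convexity gives $L^\mp\not\subset\Pi^\pm$, so
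\[
\Pi^\pm=L^\pm\oplus K,\qquad V=L^-\oplus K\oplus L^+ .
\]
This is a continuous flow-invariant splitting of the flat bundle. By Theorem~\ref{flat}, $K$ has $n-1$ distinct exponents $\lambda_1,\dots,\lambda_{n-1}$. Let $\lambda^\pm$ be the exponent of $L^\pm$.

The map $e(z)=z^+$ is a $C^1$ submersion onto $\partial\Omega$, because in an affine chart $(x,b)\mapsto(x,[b-x])$ is a $C^1$ diffeomorphism $\Omega\times\partial\Omega\to\tX$. By (A), $\ker de=E^s\oplus E^0$. Hence
\[
de\colon E^u_z\longrightarrow T_{z^+}\partial\Omega=\Hom(L^+,\Pi^+/L^+)=\Hom(L^+,K)
\]
is an isomorphism. It is continuous in $z$ and $\Gamma$-equivariant, so it defines a bundle isomorphism over the compact space $X$. Since $e\circ\varphi_t=e$, it conjugates $d\varphi_t|_{E^u}$ to the flat flow on $\Hom(L^+,K)$.

The exponents on $E^u$ are therefore the distinct numbers $\lambda_j-\lambda^+$. In the same way, those on $E^s$ are the distinct numbers $\lambda_j-\lambda^-$. By the Anosov property the former are positive and the latter are negative. The exponent on $E^0$ is zero.
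\end{proof}

\section{Two lemmas}

Let $T$ be an invertible measure-preserving map of a probability space $(X,\mu)$, and let $g$ be a measurable function on $X$ with finitely many values. Put $g_j=g\circ T^j$ for $j\in\mathbb Z$, and $\B_k=\sigma(g_j:j<k)$ for $k\le\infty$. Given $A\colon X\to\GL_r(\R)$, put
\[
A^{(k)}(x)=A(T^{k-1}x)\cdots A(x),\qquad \kappa_k=\|A^{(k)}\|\,\|(A^{(k)})^{-1}\| .
\]

\begin{lemma}\label{entropy}
Suppose that $A$ is $\B_1$-measurable and that $\int\log\kappa_k\,d\mu=o(k)$. Let $(m_x)$ be a $\B_\infty$-measurable family of probability measures on $\PP(\R^r)$ with $A(x)_*m_x=m_{Tx}$ almost everywhere. Then $(m_x)$ agrees almost everywhere with a $\B_0$-measurable family.
\end{lemma}

\begin{proof}
Give $X\times\PP(\R^r)$ the probability measure $d\mu(x)\,dm_x(v)$, which is invariant under $(x,v)\mapsto(Tx,A(x)v)$. Put $v_k=A^{(k)}(x)v$ and $w_k=(g_0,\dots,g_{k-1})$. With $H$ denoting conditional Shannon entropy, let
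\[
\delta_k=H(w_k\mid\B_0)-H(w_k\mid\B_0,v_0)\ \ge0 .
\]
The matrix $A^{(j)}$ is $\B_j$-measurable, so given $\B_j$ the variables $v_0$ and $v_j$ determine each other. The chain rule and invariance give
\begin{equation}\label{linear}
\delta_k=\sum_{j=0}^{k-1}\bigl(H(g_j\mid\B_j)-H(g_j\mid\B_j,v_j)\bigr)=k\delta_1 .
\end{equation}

Embed $\PP(\R^r)$ in $\R^{r^2}$ by sending a line to the orthogonal projection onto it. The distance between two lines is then $\sqrt2$ times the sine of their angle, so $A^{(k)}$ acts as a $\kappa_k^2$-Lipschitz map. Let $[v]$ be the dyadic cube of side $2^{-\ell}$ containing $v$. Given $\B_k$ and $[v_0]$, the point $v_k$ lies in a known set of diameter at most $r\kappa_k^22^{-\ell}$. Such a set meets at most $(3r\kappa_k^2)^{r^2}$ cubes. Using the symmetry of mutual information and then invariance, we get
\begin{align*}
H(w_k\mid\B_0)-H(w_k\mid\B_0,[v_0])
&=H([v_0]\mid\B_0)-H([v_0]\mid\B_k)\\
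&=H([v_k]\mid\B_k)-H([v_0]\mid\B_k)\\
&\le H([v_k]\mid\B_k,[v_0])\ \le\ r^2\int\log(3r\kappa_k^2)\,d\mu .
\end{align*}
The bound does not depend on $\ell$. As $\ell\to\infty$ the left side tends to $\delta_k$, by martingale convergence. So $\delta_k=o(k)$, and \eqref{linear} forces $\delta_k=0$ for all $k$.

Thus $v_0$ and $w_k$ are conditionally independent given $\B_0$. That is, the law of $v_0$ given $\B_k$ equals its law given $\B_0$. Letting $k\to\infty$, the same holds for the law of $v_0$ given $\B_\infty$, which is $m_x$.
\end{proof}

\begin{lemma}\label{furst}
Let $W$ be a real vector space with $2\le\dim W<\infty$, and let $m$ be a probability measure on $\PP(W)$. There is a nonzero homogeneous polynomial $p$ on $\End(W)$ that vanishes at every $B\in\GL(W)$ with $B_*m=m$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider the group $S$ of such $B$ with $|\det B|=1$.

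Suppose that $m(\PP(U))>0$ for a proper subspace $U$, and take $U$ of least dimension. Its images under $S$ have equal mass, and distinct images meet in a null set. So there are finitely many of them, $U_1,\dots,U_s$. Choose $0\ne u\in U$ and nonzero linear forms $f_i$ vanishing on $U_i$. Then $p(B)=\prod_if_i(Bu)$ works.

Otherwise $S$ is bounded. If it were not, there would be $B_j\in S$ such that $B_j/\|B_j\|$ tends to a nonzero singular map $B$. As $m(\PP(\ker B))=0$, the measure $m=\lim (B_j)_*m=B_*m$ would be carried by the image of $B$, a proper subspace. Being bounded, $S$ preserves an inner product. Take $p(B)=\langle Bu,Bu'\rangle$, where $u,u'$ are nonzero and orthogonal.
\end{proof}

\section{Proof of Theorem~\ref{flat}}

By the Oseledets theorem, almost every geodesic $(a,b)$ has a splitting $V=\bigoplus_\lambda V_\lambda(a,b)$, measurable and $\Gamma$-equivariant in $(a,b)$, such that
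\[
\lim_{t\to\pm\infty}\tfrac1t\log|v|_{\varphi_tz}=\lambda
\qquad\text{for $0\neq v\in V_\lambda(a,b)$ and $z$ on the geodesic.}
\]
Fix an exponent $\lambda$, and put $W(a,b)=V_\lambda(a,b)$ and $r=\dim W(a,b)$. We must show that $r=1$.

Let $V^{>},V^{\ge},V^{\le},V^{<}$ be the sums of the Oseledets spaces with exponents $>\lambda$, $\ge\lambda$, $\le\lambda$, $<\lambda$. The first two are determined by the growth rates of $|v|_{\varphi_tz}$ as $t\to-\infty$. Norms at nearby points of $\tX$ are uniformly comparable, so by (A) these two spaces depend only on $a$. Likewise the last two depend only on $b$. The quotient maps give isomorphisms
\begin{equation}\label{quot}
Q^-(a):=V^\ge(a)/V^>(a)\ \xleftarrow{\ \sim\ }\ W(a,b)\ \xrightarrow{\ \sim\ }\ V^\le(b)/V^<(b)=:Q^+(b).
\end{equation}

\subsection*{Step 1. An invariant measure}
\emph{There is a measurable $\Gamma$-equivariant family of probability measures $m(a,b)$ on $\PP(W(a,b))$.}

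On the compact space $\Gamma\backslash(\tX\times\PP(V))$, take any probability measure that projects to $\mu$ and is carried by $\PP(W)$. Take a weak limit of its time averages under the flow. The limit is invariant and projects to $\mu$. It is still carried by $\PP(W)$: by Lusin's theorem $W$ is continuous over compact subsets of $X$ of measure arbitrarily close to $1$, and the part of $\PP(W)$ over such a set is closed. By flow invariance, the lift of the limit to $\partial^2\Omega\times\R\times\PP(V)$ has the form $d\hat\mu(a,b)\,dt\,dm(a,b)$. This defines the family.

Write $m^-(a,b)$ and $m^+(a,b)$ for the images of $m(a,b)$ in $\PP(Q^-(a))$ and $\PP(Q^+(b))$.

\subsection*{Step 2. A fundamental domain}
\emph{There is a relatively compact Borel fundamental domain $D\subset\tX$ with the following property. Define $c(z)\in\Gamma$ by $z\in c(z)D$. Then, for almost every $z$,}
\begin{equation}\label{ball}
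\text{\emph{$c$ is constant on the ball $B(\varphi_kz,k^{-2})$ for all integers $k$ with $|k|$ large.}}
\end{equation}

We choose a generic radius, as in \cite{LS}. Cover $X$ by balls $B(x_i,\varepsilon)$, $1\le i\le N$, with $2\varepsilon$ smaller than the injectivity radius. The integral over $s\in(\varepsilon,2\varepsilon)$ of
\[
\sum_{i=1}^N\sum_{k\ge1}\mu\{x:|d(x,x_i)-s|\le k^{-2}\}
\]
is at most $2N\sum k^{-2}$, so we can fix $s$ for which this sum is finite. Lift each piece $B(x_i,s)\setminus\bigcup_{j<i}B(x_j,s)$ by a continuous section over $B(x_i,s)$, and let $D$ be the union of the lifts. By invariance of $\mu$ and Borel--Cantelli, for almost every $x$ and all large $|k|$ the ball $B(\varphi_kx,k^{-2})$ misses the $N$ spheres of radius $s$. It then lies in a single piece, which gives \eqref{ball}.

\subsection*{Step 3. Each image measure depends on one endpoint}
\emph{There is a $\Gamma$-invariant conull set $\G\subset\partial^2\Omega$ on which $m^-(a,b)=m^-(a)$ depends only on $a$, and $m^+(a,b)=m^+(b)$ depends only on $b$.}

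It is enough to treat $m^-$; for $m^+$, reverse time. Identify $X$ with $D$ and let $T$ be the time-one map. The time-one map of the flat bundle becomes $(z,v)\mapsto(Tz,g(z)v)$, where $g(z)=c(\varphi_1z)^{-1}$. Since $D$ is relatively compact, $g$ takes finitely many values, and the norms $|\cdot|_z$, $z\in D$, are uniformly comparable to the standard norm. We have
\[
g_j(z)=g(T^jz)=c(\varphi_{j+1}z)^{-1}c(\varphi_jz).
\]

Choose an orthonormal basis of $Q^-=V^\ge/V^>$, for the quotient of the standard norm, as a Borel function of the pair $(V^>,V^\ge)$. Let $A(z)\in\GL_r(\R)$ be the matrix of $g(z)\colon Q^-(z^-)\to Q^-((Tz)^-)$. In these bases the measures $m_z=m^-(z^-,z^+)$ satisfy $A(z)_*m_z=m_{Tz}$. The other hypotheses of Lemma~\ref{entropy} also hold:
\begin{itemize}
\item The spaces $V^>$ and $V^\ge$ are determined by the growth of the vectors $g_{-k}^{-1}\cdots g_{-1}^{-1}v$, so they are $\B_0$-measurable. Hence $A$ is $\B_1$-measurable.
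\item The only Lyapunov exponent of $A$ is $\lambda$, so $\frac1k\log\kappa_k\to0$ almost everywhere. These functions are uniformly bounded, so their integrals tend to $0$.
\item Fix $o\in\Omega$. The point $c(\varphi_kz)o$ stays at bounded Hilbert distance from the base point of $\varphi_kz$. By strict convexity it tends to $z^\pm$ as $k\to\pm\infty$. Hence $z^\pm$, and so $m_z$, are $\B_\infty$-measurable on $D$.
\end{itemize}
By the lemma, $m_z$ is a function of $(g_j(z))_{j<0}$ on a conull subset of $D$. We may assume that this subset is $T$-invariant and that its points satisfy \eqref{ball}. Let $Z\subset\tX$ be the union of its $\Gamma$-translates.

Let $z,z'\in Z$ lie on the same strong unstable leaf. The distance from $\varphi_{-j}z$ to $\varphi_{-j}z'$ decays exponentially. By \eqref{ball}, there is $k$ such that $c(\varphi_{-j}z)=c(\varphi_{-j}z')$ for all $j\ge k$. Put $\gamma=c(\varphi_{-k}z)$. The points $\gamma^{-1}\varphi_{-k}z$ and $\gamma^{-1}\varphi_{-k}z'$ of $Z\cap D$ have the same sequence $(g_j)_{j<0}$, so their geodesics have the same $m^-$. By equivariance, so do the geodesics of $z$ and $z'$.

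By Fubini's theorem, almost every geodesic lies in $Z$ at almost every time. By (A), any two such geodesics with the same backward endpoint contain a pair $z,z'$ as above. This proves the claim.

\subsection*{Step 4. A polynomial vanishing on $\Gamma$}
By \eqref{star}, choose $(a,b)$ such that $(\gamma a,b)\in\G$ for all $\gamma\in\Gamma$. Write endomorphisms of $V$ in blocks $h=(h_{ij})$ with respect to
\[
V=V_1\oplus V_2\oplus V_3:=V^>(a)\oplus W(a,b)\oplus V^<(b).
\]
Use \eqref{quot} to identify $Q^-(a)$ and $Q^+(b)$ with $V_2$. Then $m^-(a)$ and $m^+(b)$ both become $m=m(a,b)$. For $\gamma\in\Gamma$, let $\Theta_\gamma\in\GL(V_2)$ be the composition
\[
V_2=Q^-(a)\xrightarrow{\ \gamma\ }Q^-(\gamma a)\xrightarrow{\ \sim\ }W(\gamma a,b)\xrightarrow{\ \sim\ }Q^+(b)=V_2 .
\]
By equivariance and Step 3, these maps send $m=m^-(a)$ to $m^-(\gamma a)$, then to $m(\gamma a,b)$, then to $m^+(b)=m$. So \emph{every $\Theta_\gamma$ preserves $m$.}

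We compute $\Theta_\gamma$. In the Oseledets splitting of the geodesic $(\gamma a,b)$, the spaces $V^>(\gamma a)=\gamma V_1$ and $V^\le(b)=V_2\oplus V_3$ are complementary. So $\gamma_{11}$ is invertible. The image of $v\in V_2$ in $W(\gamma a,b)$ has the form $\gamma(u+v)$ with $u\in V_1$. It lies in $V_2\oplus V_3$, so $\gamma_{11}u+\gamma_{12}v=0$. Its $V_2$-component is $\Theta_\gamma v$. Thus $\Theta_\gamma$ is the Schur complement
\[
\Theta_\gamma=\gamma_{22}-\gamma_{21}\gamma_{11}^{-1}\gamma_{12}.
\]

Suppose that $r\ge2$, and let $p$ be the polynomial given by Lemma~\ref{furst} for $m$. With $\adj$ denoting the adjugate matrix, define
\[
q(h)=p\bigl(\det(h_{11})\,h_{22}-h_{21}\adj(h_{11})\,h_{12}\bigr),\qquad h\in\End(V).
\]
(If $V_1=0$, this means $q(h)=p(h_{22})$.) The polynomial $q$ is homogeneous. It vanishes on $\Gamma$, because $q(\gamma)=p(\det(\gamma_{11})\Theta_\gamma)=0$. It is nonzero, because $q(\operatorname{diag}(I,B,I))=p(B)$. This contradicts (B). Hence $r=1$, which proves Theorem~\ref{flat}, and with it Theorem~\ref{main}. \qed

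\end{document}
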